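# Selection among multiple fitness peaks under general competition kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a population in which all individuals compete equally, Lorenzi and Pouchol computed the limiting masses at several fitness peaks and the rate $d/(2t)$ at which the population size converges. We extend their theorem to positive semidefinite competition kernels of any rank, and to a class of nonsymmetric kernels. There is then no explicit solution, and the evolutionarily stable distributions form a polytope. Without mutations, the solution selects the point of this polytope that minimises first the total mass and then a relative entropy. We replace the known bound $O(\log t/t)$ on the energy by an exact $1/t$ asymptotic. With small mutations, every solution eventually stays near the face of the polytope that minimises the mutation load.

## 1. Introduction

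Let $\Omega\subset\mathbb R^d$ be a bounded open set with smooth boundary, not necessarily connected, and let $X=\overline\Omega$. For a finite signed measure $\sigma$ on $X$, put
$$K\sigma(x)=\int K(x,y)\,d\sigma(y),\qquad Q(\sigma)=\int K\sigma\,d\sigma .$$
We study the selection equation
$$\partial_t n=(r-Kn)\,n \tag{IDE}$$
and the selection–mutation equation with Neumann boundary conditions,
$$\partial_t n=\beta\Delta n+(r-Kn)\,n. \tag{PDE}$$
The initial datum $n^0\ge0$ is continuous on $X$, and $\rho(t)=\int n(t,x)\,dx$. A measure $\mu\ge0$ is an *evolutionarily stable distribution* (ESD) if $r-K\mu\le0$ on $X$, with equality $\mu$-almost everywhere.

### 1.1 Known results

**The kernel $K\equiv1$.** Suppose $r$ attains its maximum $r_M>0$ at finitely many nondegenerate interior points $x_i$, at which $n^0$ does not vanish simultaneously. The main theorem of Lorenzi and Pouchol [1, Theorem 2] states that the solution of (IDE) converges to $\sum a_i\delta_{x_i}$, where
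$$\sum_i a_i=r_M,\qquad a_i\propto n^0(x_i)\,|\det\nabla^2r(x_i)|^{-1/2}.$$
It also gives $r_M-\rho(t)\sim d/(2t)$ when $n^0$ is $C^1$ and $r$ is $C^3$ near the peaks. For (PDE), they show that only the flattest peaks survive as $t\to\infty$ and then $\beta\to0$ [1, Proposition 3]. They list the long-time behaviour of (PDE) with a general kernel as an open problem [1, Section 5].

**Other kernels, without mutations.** Jabin and Raoul [2] proved convergence to the ESD for strictly positive definite kernels, meaning $Q(\sigma)>0$ for $\sigma\ne0$. In that case the ESD is unique. Product kernels are treated in [3]. Burie, Ducrot and Griette [4] analyse multiple peaks in a related epidemic model with a single resource. Bansaye, de la Salle and Raoul [5, Section 2.2] record that, to their knowledge, convergence is known only for strictly positive definite kernels, slight variations of these, and product kernels.

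The best general rate I know for the energy is $O(\log t/t)$. See [2, 5], and see [6] for systems and [7] for the discrete-time analogue. That bound needs no nondegeneracy of the peaks.

**Other kernels, with mutations.** Convergence at fixed $\beta$ is known for kernels independent of $x$ and perturbations of them [8], and for systems with a similar structure [9, 10]. It is also known for a different, gradient-flow model in which competition acts through $n^2$ [11].

### 1.2 Hypotheses

The following two hypotheses are in force throughout.

**(H1)** The functions $r$ and $K$ are $C^2$, and $\max_X r>0$. For every signed measure $\sigma$ we have $Q(\sigma)\ge0$, with equality only if $K\sigma=0$ on $X$. For every nonzero $\mu\ge0$ we have $Q(\mu)>0$.

The conditions on $Q$ hold for every pointwise positive, symmetric, positive semidefinite kernel, by Cauchy–Schwarz. They also hold for every strictly positive definite kernel, symmetric or not.

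By Lemma 1 below, an ESD $\bar\mu$ exists, and the function
$$V=K\bar\mu-r\ge0$$
does not depend on the choice of $\bar\mu$.

**(H2)** The zero set $Z=\{x_1,\dots,x_N\}$ of $V$ is finite and lies in $\Omega$, and each $H_i=\nabla^2V(x_i)$ is positive definite.

For $K\equiv1$ we have $V=r_M-r$, so (H2) is the nondegeneracy hypothesis of [1].

For $a\in\mathbb R^N$ write $\mu_a=\sum a_i\delta_{x_i}$. The ESDs are the measures $\mu_a$ with $a$ in a compact convex polytope $\mathcal P\subset\mathbb R_+^N$. For $a\in\mathcal P$ write $|a|=\sum a_i$, and set
$$\rho^*=\min_{\mathcal P}|a|,\qquad \mathcal P_0=\{a\in\mathcal P:|a|=\rho^*\}.$$
Define
$$c_i=\frac{(2\pi)^{d/2}\,n^0(x_i)}{\sqrt{\det H_i}},\qquad \mathcal H(a)=\sum_i a_i\log\frac{a_i}{c_i}.$$
A term of $\mathcal H$ is $0$ if $a_i=0$, and is $+\infty$ if $a_i>0=c_i$. Let $G_i$ be the centred Gaussian probability density with covariance $H_i^{-1}$. Finally, put
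$$q(t)=Q(n(t)-\bar\mu),\qquad v(t)=\int Vn(t)\,dx .$$
The energy used in [2, 5] is $q/2+v$.

### 1.3 New results

**Theorem 1 (the limit).** *Assume that $n^0(x_i)>0$ for all $i$. If $K$ is symmetric, it suffices to assume that $\mathcal H$ is finite somewhere on $\mathcal P_0$. Let $a^*$ be the unique minimiser of $\mathcal H$ on $\mathcal P_0$, and let $S=\{i:a_i^*>0\}$. Then the solution of (IDE) satisfies*
$$\Big\|\,n(t)-\sum_i a_i^*\,t^{d/2}G_i\big(\sqrt t\,(\cdot-x_i)\big)\Big\|_{L^1(\Omega)}\longrightarrow0 .$$
*In particular, $n(t)\rightharpoonup\mu_{a^*}$. Moreover,*
$$\int_0^t(q+v)\,ds=\frac{d\rho^*}{2}\log t+\rho(0)-\rho^*+\mathcal H(a^*)+o(1). \tag{1}$$

**Theorem 2 (exact rates).** *In the setting of Theorem 1, assume that $K$ is symmetric or that $S=\{1,\dots,N\}$. Then*
$$v(t)\sim\frac{d\rho^*}{2t},\qquad q(t)=o(1/t),\qquad \big(r-Kn(t)\big)(x_i)\sim\frac d{2t}\quad(i\in S).$$

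For $K\equiv1$, the polytope $\mathcal P=\mathcal P_0$ is the simplex $\{|a|=r_M\}$, the vector $a^*$ is proportional to $(c_i)$, and $(r-Kn)(x_i)=r_M-\rho$. Thus Theorems 1 and 2 contain [1, Theorem 2], without its extra $C^1$ and $C^3$ assumptions.

For (PDE), put
$$M_i=(H_i/2)^{1/2},\qquad \zeta_i=\operatorname{tr}M_i,\qquad \zeta^*=\min_{a\in\mathcal P}\zeta\cdot a,\qquad \mathcal P_\zeta=\{a\in\mathcal P:\zeta\cdot a=\zeta^*\}.$$
Let $\operatorname{dist}(n,\mathcal P_\zeta)$ be the bounded-Lipschitz distance from $n$ to $\{\mu_a:a\in\mathcal P_\zeta\}$.

**Theorem 3 (small mutations).** *Assume that $r$ and $K$ are smooth. For every $\delta>0$ there is $\beta_0>0$ with the following property. If $0<\beta<\beta_0$ and $n^0$ does not vanish identically on any component of $\Omega$, then the solution of (PDE) satisfies*
$$\limsup_{t\to\infty}\ \operatorname{dist}\big(n(t),\mathcal P_\zeta\big)\le\delta .$$

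This addresses the open problem of [1] for kernels satisfying (H1), in the double limit studied there. It does not assert convergence to a steady state at fixed $\beta$. Likewise, when $K$ is nonsymmetric and some peak dies out, I prove only the integrated rate (1).

### 1.4 Examples

*Mass is minimised first.* Let $K(x,y)=f(x)f(y)$ with $f>0$, and let $n^0>0$. The peaks are the maximum points of $r/f$. By Theorem 1, only those peaks at which $f$ is largest survive, whatever the Hessians and the initial datum.

*The flattest peak can die out.* Let $\Omega=(-2,2)$, $K=1+xy/4$ and $r=1-V$, where $V\ge0$ is smooth with nondegenerate zeros exactly at $(x_1,x_2,x_3)=(-1,0,1)$. Then
$$\mathcal P=\{(\theta,1-2\theta,\theta):0\le\theta\le1/2\}.$$
For $n^0>0$, Theorem 1 selects the point with $\theta/(1-2\theta)=\sqrt{c_1c_3}/c_2$. If $\zeta=(1,2,4)$, Theorem 3 selects $\delta_0$, although the flattest peak is $-1$.

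*The equality clause in (H1) is needed.* Let $\Omega$ consist of three separated translates $I_1,I_2,I_3$ of an interval, with the same single-peaked $r$ on each. Let $K=1+J_{ij}/2$ on $I_i\times I_j$, where $J$ is the antisymmetric rock–paper–scissors matrix. Then $Q(\sigma)=\sigma(X)^2\ge0$. If $n^0$ is a positive constant on each interval, the three mass fractions solve $p_i'=-\frac12\rho\,p_i(Jp)_i$. They cycle forever unless they are all equal.

### 1.5 Sources of the method

The logarithmic Lyapunov functional goes back to Volterra and was used for (IDE) in [2]. Deducing an entropy minimisation principle from linear conservation laws is familiar from Birch's theorem and from mirror descent. Lemma 3 uses a cut-off argument of Li–Yau type [12]. Semiconvexity of $\sqrt\beta\log n$ is a standard tool in the Hamilton–Jacobi approach [13], but here we need its sharp local constant.

The main step in both models is to renormalise the Lyapunov functional at the width of the peaks. We then show that it decreases at a definite rate whenever it exceeds a fixed positive level.

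## 2. Preliminaries

Constants $C,c>0$ may change from line to line. We use $\|f\|_{C^j}=\max_X\sum_{l\le j}|\nabla^lf|$.

By (H1) and weak compactness, $Q(\mu)\ge\gamma\mu(X)^2$ for all $\mu\ge0$ and some $\gamma>0$. Both equations therefore give
$$\rho'\le\|r\|_\infty\rho-\gamma\rho^2.$$
So $\rho$ is bounded, and for $t\ge1$ the bound is independent of $n^0$ and $\beta$. With this bound, the standard fixed-point argument gives unique global nonnegative solutions.

**Lemma 1.**

(a) *If $Q(\sigma)=0$, then $\int K\sigma'\,d\sigma=0$ for every $\sigma'$.*

(b) *On sets of bounded total variation, $\|K\sigma\|_{C^2}\to0$ as $Q(\sigma)\to0$. Hence, on such sets, $\|K\sigma\|_{C^2}\le\eta+C_\eta Q(\sigma)$ for every $\eta>0$.*

(c) *An ESD $\bar\mu$ exists. A measure $\mu\ge0$ is an ESD if and only if $Q(\mu-\bar\mu)=0$ and $\int V\,d\mu=0$. In that case $K\mu=K\bar\mu$.*

(d) *If $K$ is symmetric, then $\|K\sigma\|_{C^1}\le CQ(\sigma)^{1/2}$ for every $\sigma$.*

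*Proof.* (a) Since $Q(\sigma+s\sigma')\ge0$ for all real $s$, we have $\int K\sigma'\,d\sigma+\int K\sigma\,d\sigma'=0$. The second term vanishes by (H1).

(b) If $\sigma_j\rightharpoonup\sigma$, then $K\sigma_j\to K\sigma$ in $C^2$ by Arzelà–Ascoli, and $Q(\sigma_j)\to Q(\sigma)$. Now use (H1) and weak compactness.

(c) A continuous vector field $F$ on a nonempty compact convex subset of $\mathbb R^m$ has a point $z$ with $F(z)\cdot(z'-z)\ge0$ for all $z'$ in the set [14]. Apply this to $\mu\mapsto K\mu-r$ on the nonnegative measures of mass at most $1+\|r\|_\infty/\gamma$ carried by a finite set $X'\subset X$.

Testing with the zero measure shows that the resulting $\mu$ has mass at most $\|r\|_\infty/\gamma$. The mass constraint is therefore inactive, so $K\mu\ge r$ on $X'$ and $\int(K\mu-r)\,d\mu=0$. Let $X'$ increase to a dense set and take a weak limit. This gives an ESD $\bar\mu$.

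If $\mu$ is another ESD, then
$$Q(\mu-\bar\mu)=-\int V\,d\mu-\int(K\mu-r)\,d\bar\mu\le0 .$$
So $Q(\mu-\bar\mu)=\int V\,d\mu=0$. Conversely, these two equalities give $K\mu=K\bar\mu$ by (H1), and then $\mu$ is an ESD.

(d) Apply Cauchy–Schwarz for $Q$ against $\delta_x$ and against $\delta_x-\delta_{x'}$. Since $K\in C^2$, we have $Q(\delta_x-\delta_{x'})\le C|x-x'|^2$. ∎

Let $\mathbf k=(K(x_i,x_j))_{i,j}$. For $\alpha\in\mathbb R^N$, the three conditions $\mathbf k\alpha=0$, $\alpha\cdot\mathbf k\alpha=0$ and $K\mu_\alpha=0$ are equivalent. By Lemma 1(a), $\ker\mathbf k=\ker\mathbf k^T$, and
$$\big(K\sigma(x_i)\big)_i\in\mathcal R:=(\ker\mathbf k)^\perp=\operatorname{range}\mathbf k\qquad\text{for every }\sigma. \tag{2}$$
By Lemma 1(c), $\mathcal P$ is the intersection of $\mathbb R_+^N$ with a translate of $\ker\mathbf k$. It is bounded because $Q(\mu)\ge\gamma\mu(X)^2$.

For a solution of either equation, put $u=K(\bar\mu-n)$, so that $r-Kn=u-V$. Neither $u$ nor $q$ depends on the choice of $\bar\mu$. For every $a\in\mathcal P$,
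$$\rho'-\sum_i a_i\,u(t,x_i)=-q-v. \tag{3}$$
By (H2), $V\ge c\operatorname{dist}(\cdot,Z)^2$, so
$$\int\operatorname{dist}(x,Z)^2\,n\,dx\le Cv. \tag{4}$$
By Lemma 1(c), if $q+v\to0$ along a sequence, then every weak limit point of $n$ is $\mu_a$ for some $a\in\mathcal P$.

## 3. Proof of Theorem 1

The minimiser $a^*$ exists and is unique, because $\mathcal H$ is continuous and strictly convex on the face of $\mathcal P_0$ where it is finite. Note that $c_i>0$ for $i\in S$. Write $\kappa=d/2$ and $\mu^*=\mu_{a^*}$.

Since $a^*$ minimises $|a|$ on $\mathcal P$, linear programming duality gives a vector $h$ with
$$h\in\mathcal R,\qquad h_i\le1\ \text{ for all }i,\qquad h_i=1\ \text{ for }i\in S. \tag{5}$$

Let $w(t)=\int_0^tu(s)\,ds$, so that $n=n^0e^{w-tV}$. Define
$$\ell_i=w(t,x_i)-\kappa\log t,\qquad p_i=\frac{\nabla w(t,x_i)}{\sqrt t},\qquad b_i=c_ie^{\ell_i},$$
and the rescaled densities
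$$n_i(t,y)=t^{-\kappa}\,n\big(t,x_i+y/\sqrt t\big).$$

### Step 1. Local form of the solution

Since $\rho$ is bounded, $\|w\|_{C^2}\le Ct$. If $c_i>0$, it follows that $n_i\ge c\,e^{\ell_i+p_i\cdot y}$ for $|y|\le1$ and large $t$. The mean of $e^{p_i\cdot y}$ over the unit ball is at least $1$. Hence
$$\ell_i\le C\qquad\text{whenever }c_i>0. \tag{6}$$
Integrating (3) with $a=a^*$ gives
$$\int_0^t(q+v)\,ds=\rho(0)-\rho(t)+\kappa\rho^*\log t+\sum_i a_i^*\ell_i . \tag{7}$$
By (6), this is $O(\log t)$. Lemma 1(b) then gives $\|w\|_{C^2}=o(t)$. Taylor's formula now yields, locally uniformly in $y$,
$$n_i(t,y)=\big(c_i+o(1)\big)\,e^{\ell_i+p_i\cdot y}\,G_i(y). \tag{8}$$

### Step 2. If $K$ is symmetric, all $p_i$ are bounded

This step is needed only when some $c_i$ vanishes. Write $h=\mathbf k\alpha$ and $\tilde h=K\mu_\alpha$, and set
$$\sigma_t=\int_0^t(\mu^*-n)\,ds-\kappa(\log t)\,\mu_\alpha,\qquad z=K\sigma_t=w-\kappa(\log t)\,\tilde h .$$
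By symmetry and (5),
$$\frac12\frac d{dt}Q(\sigma_t)=\sum_{i\in S}a_i^*\ell_i-\int zn\,dx-\frac\kappa t\int z\,d\mu_\alpha .$$
The first term is bounded above by (6). The last is bounded because $\|z\|_\infty\le Ct$.

For the middle term, write $\varrho=\operatorname{dist}(x,Z)$. Then $\tilde h\le1+C\varrho$ by (5). Since $-ze^z\le1$,
$$-\int zn\,dx\le\int n^0\,t^{\kappa\tilde h}e^{-tV}dx\le Ct^{\kappa}\int e^{C\varrho\log t-ct\varrho^2}dx\le C .$$
Thus $Q(\sigma_t)\le Ct$ for large $t$. Lemma 1(d) gives $\|w\|_{C^1}=O(\sqrt t)$, so all $p_i$ are bounded.

### Step 3. The renormalised Lyapunov function

Put
$$D(t)=\rho-\rho^*+\sum_{i\in S}a_i^*\log\frac{a_i^*}{b_i}=\rho-\rho^*+\mathcal H(a^*)-\sum_i a_i^*\ell_i .$$
By (3),
$$tD'=\kappa\rho^*-t(q+v).$$

**Claim.** *If $\liminf tD'\ge0$ along a sequence of times tending to infinity, then $\limsup D\le0$ along that sequence.*

*Proof.* We may pass to subsequences freely. We have $\limsup t(q+v)\le\kappa\rho^*$, so we may assume that $n\rightharpoonup\mu_a$ with $a\in\mathcal P$. By (4), the mass outside the balls $B(x_i,L/\sqrt t)$ is at most $C/L^2$.

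Suppose $a_i>0$, and fix $L$ such that eventually $\int_{|y|<L}n_i\ge a_i/2$. There are two cases.

*Case $c_i>0$.* Then $p_i$ is bounded. Otherwise (8) would make the ratio $\int_{|y|<2L}n_i\big/\int_{|y|<L}n_i$ unbounded, contradicting the bound on $\rho$. Hence $\ell_i$ is bounded too. Along a subsequence, $p_i\to H_i\xi_i$ for some $\xi_i\in\mathbb R^d$, and
$$n_i\to a_i\,G_i(\cdot-\xi_i)\ \text{ locally uniformly},\qquad b_i\to a_i\,e^{-\xi_i\cdot H_i\xi_i/2}. \tag{9}$$
The tail bound above identifies the mass of the limit as $a_i$.

*Case $c_i=0$.* Then $K$ is symmetric by hypothesis, so $p_i$ is bounded by Step 2. Now (8) forces $\ell_i\to+\infty$.

Since $a-a^*\in\ker\mathbf k$, (2) gives the conservation law $\sum_i(a_i-a_i^*)\,w(t,x_i)=0$. Equivalently,
$$\sum_i a_i\ell_i=\sum_i a_i^*\ell_i-\kappa\,(|a|-\rho^*)\log t . \tag{10}$$
The right side is bounded above, by (6) and because $|a|\ge\rho^*$. So the second case does not occur, and (9) holds whenever $a_i>0$.

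Fatou's lemma now gives
$$\kappa\rho^*\ge\liminf tv\ge\sum_{i:\,a_i>0}a_i\Big(\kappa+\tfrac12\,\xi_i\cdot H_i\xi_i\Big).$$
Since $|a|\ge\rho^*$, it follows that $a\in\mathcal P_0$ and that $\xi_i=0$ whenever $a_i>0$. By (9) and (10),
$$\sum_i a_i^*\ell_i=\sum_i a_i\ell_i\to\mathcal H(a).$$
Therefore $D\to\mathcal H(a^*)-\mathcal H(a)\le0$. ∎

By the claim, for each $\delta>0$ there is $\eta>0$ such that, for large $t$,
$$D(t)\ge\delta\quad\Longrightarrow\quad D'(t)\le-\eta/t .$$
Since $\int^\infty dt/t=\infty$, the function $D$ eventually falls below $\delta$ and stays there. Hence $\limsup_{t\to\infty}D\le0$.

### Step 4. Conclusion

By (6) and the upper bound on $D$, each $\ell_i$ with $i\in S$ is bounded. By (8) and the mass bound, each $p_i$ with $i\in S$ is then bounded too. Integrating (8) over large balls gives
$$\rho\ge\sum_{i\in S}b_i\,e^{p_i\cdot H_i^{-1}p_i/2}-o(1).$$
On the other hand,
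$$D=\Big(\rho-\sum_{i\in S}b_i\Big)+\sum_{i\in S}\Big(b_i-a_i^*+a_i^*\log\frac{a_i^*}{b_i}\Big).$$
We use the elementary inequality
$$b-a+a\log(a/b)\ge(\sqrt b-\sqrt a)^2. \tag{11}$$
Together with $\limsup D\le0$, these three relations give
$$\rho\to\rho^*,\qquad b_i\to a_i^*,\qquad p_i\to0\qquad(i\in S). \tag{12}$$

By (8), $n_i\to a_i^*G_i$ locally uniformly for $i\in S$. These limits carry the whole limiting mass $\rho^*$, so the $L^1$ convergence follows. Formula (1) follows from (7) and (12). ∎

## 4. Proof of Theorem 2

**Lemma 2.** *There is $C$ such that $|\mathbf AY|\le C|\mathbf k\mathbf AY|$ for every $Y\in\mathcal R$ and every nonnegative diagonal matrix $\mathbf A$.*

*Proof.* For fixed $Y$, the vectors $\mathbf AY$ form a closed cone that depends only on the signs of the entries of $Y$. So only finitely many cones occur. If $\mathbf AY\in\ker\mathbf k$, then $Y\cdot\mathbf AY=0$ by the definition of $\mathcal R$, and so $\mathbf AY=0$. Thus $|\mathbf k\xi|$ has a positive minimum over the unit vectors $\xi$ of each nonzero cone. ∎

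Partition $X$ into Borel cells $X_i$ according to the nearest peak. Put
$$A_i=\int_{X_i}n\,dx,\qquad \mathbf A=\operatorname{diag}(A_i),\qquad U=\big(u(t,x_i)\big)_i,\qquad Y=U-\frac{\kappa h}t .$$
Then $A\to a^*$, and $Y\in\mathcal R$ by (2) and (5). Since $U_i=(r-Kn)(x_i)$, the last assertion of the theorem says that $Y_i=o(1/t)$ for $i\in S$.

### Step 1. $tv\to\kappa\rho^*$

Fatou's lemma and Theorem 1 give $\liminf tv\ge\kappa\rho^*$.

Suppose first that $K$ is symmetric. Then $E=q/2+v$ satisfies $E'=-\int(u-V)^2n\le0$. For $\lambda>1$, (1) gives
$$(1-\lambda^{-1})\,tE(t)\le\int_{t/\lambda}^t(q+v)\,ds\longrightarrow\kappa\rho^*\log\lambda .$$
Letting $\lambda\downarrow1$ gives $\limsup tE\le\kappa\rho^*$. Therefore $tv\to\kappa\rho^*$ and $tq\to0$. By Lemma 1(d),
$$\|u\|_{C^1}=o(t^{-1/2}). \tag{13}$$

Suppose instead that $S=\{1,\dots,N\}$. By (12), the bound $\|w\|_{C^2}=o(t)$ and (H2), we have $n_i\le Ce^{-c|y|^2}$ on the whole rescaled cell, for large $t$. Dominated convergence gives
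$$tv\to\kappa\rho^*,\qquad \int_{X_i}(x-x_i)\,n\,dx=o(t^{-1/2}).$$
Expand $K$ and $\nabla_xK$ to first order in the second variable at each $x_i$, and control the remainders by (4). This gives $\|K(n-\mu_A)\|_{C^1}=o(t^{-1/2})$.

The linear maps $\alpha\mapsto K\mu_\alpha$ and $\alpha\mapsto\mathbf k\alpha$ have the same kernel, so $\|K\mu_\alpha\|_{C^1}\le C|\mathbf k\alpha|$. Taking $\alpha=a^*-A$, for which $\mathbf k\alpha=U+o(t^{-1/2})$, we obtain
$$\|u\|_{C^1}\le C|Y|+o(t^{-1/2}). \tag{14}$$

### Step 2. An equation for $Y$

In both cases, Step 1 and Fatou's lemma at each surviving peak give $tVn\rightharpoonup\kappa\mu^*$. By (4), $\int\operatorname{dist}(x,Z)\,n=O(t^{-1/2})$. Since $\partial_tu=-K\big((u-V)n\big)$,
$$U'=-\mathbf k\mathbf AU+\frac\kappa t\,\mathbf ka^*+O\big(t^{-1/2}\|u\|_{C^1}\big)+o(1/t).$$
By (5), $\mathbf Ah\to a^*$. Therefore
$$Y'=-\mathbf k\mathbf AY+O\big(t^{-1/2}\|u\|_{C^1}\big)+o(1/t). \tag{15}$$

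### Step 3. The case $S=\{1,\dots,N\}$

Let $\mathbf A^*=\operatorname{diag}(a_i^*)$, which is positive definite. By (14) and (15),
$$Y'=-\mathbf k\mathbf A^*Y+o(|Y|)+o(1/t).$$
The quadratic form $(\mathbf A^*Y)\cdot\mathbf k(\mathbf A^*Y)$ is positive definite on $\mathcal R$, by (H1) and Lemma 2. So $W=Y\cdot\mathbf A^*Y$ satisfies $W'\le-cW+o(t^{-2})$, and hence $Y=o(1/t)$.

In particular $U=O(1/t)$, and (14) gives $\|u\|_{C^1}=o(t^{-1/2})$. Finally,
$$q=\int u\,d(\mu^*-n)=(a^*-A)\cdot U+O\big(t^{-1/2}\|u\|_{C^1}\big)=o(1/t).$$

### Step 4. The symmetric case

Here some $A_i$ may tend to zero. By (13) and (15),
$$Y=o(t^{-1/2}),\qquad Y'=-\mathbf k\mathbf AY+o(1/t).$$
Also $A_i'=\int_{X_i}(u-V)n=o(t^{-1/2})A_i+O(1/t)$. So, uniformly for $s\in[t-\sqrt t,t]$,
$$|A_i(t)-A_i(s)|\le o(1)\,A_i(s)+O(t^{-1/2}).$$

Freeze the operator $T=\mathbf k\mathbf A(t)$ on $\mathcal R$. On the interval $[t-\sqrt t,t]$ we then have
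$$Y'=-TY+f,\qquad f(s)\in\mathcal R,\qquad |f(s)|\le o(1)\,|\mathbf A(s)Y(s)|+o(1/t).$$
The operator $T$ is self-adjoint and nonnegative for the fixed inner product $Y_1\cdot(\mathbf k|_{\mathcal R})^{-1}Y_2$. Hence $\|Te^{-sT}\|\le C\sum_j\lambda_je^{-s\lambda_j}$, where the $\lambda_j\ge0$ are its at most $N$ eigenvalues. Uniformly in $t$, this gives
$$\|Te^{-sT}\|\le C/s,\qquad\int_0^\infty\|Te^{-sT}\|\,ds\le C.$$

Lemma 2 and Duhamel's formula now yield
$$|\mathbf A(t)Y(t)|\le C|TY(t)|\le Ct^{-1/2}\,|Y(t-\sqrt t)|+C\sup_{[t-\sqrt t,t]}|f| .$$
Thus the continuous function $\omega(t)=t\,|\mathbf A(t)Y(t)|$ satisfies
$$\omega(t)\le o(1)\Big(1+\sup_{[t-\sqrt t,t]}\omega\Big).$$
Evaluating this at running maxima shows that $\omega$ is bounded. The same inequality then gives $\omega\to0$. For $i\in S$ we have $A_i\to a_i^*>0$, so $Y_i=o(1/t)$. ∎

## 5. Proof of Theorem 3

Put $\varepsilon=\sqrt\beta$. In this section, constants and error terms are uniform in $n^0$. Solutions are smooth and positive for $t>0$.

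For $t\ge1$, both $\rho$ and $\nu:=\|u\|_{C^2}$ are bounded uniformly in $\varepsilon$. The Neumann heat kernel of $\Omega$ at time $s\le1$ is at most $Cs^{-d/2}$ [15]. By comparison over a unit time interval, $n\le C_1\varepsilon^{-d}$ for $t\ge2$.

From now on we use the slow time $\tau=\varepsilon(t-2)\ge0$, and a dot denotes $d/d\tau$. Let $m_0>0$ be the least eigenvalue of all the $M_i$. Define $s(\tau)\ge0$ and $\tilde n$ by
$$\dot s=\nu-m_0s,\quad s(0)=0,\qquad\qquad \tilde n=n+\varepsilon^2 .$$

### 5.1 A sharp local semiconvexity estimate

**Lemma 3.** *Let $e$ be a unit eigenvector of $M_i$ with eigenvalue $m$, and let $\eta>0$. There are a neighbourhood of $x_i$ and a constant $C_\eta$ such that, for all small $\varepsilon$ and all $\tau>0$, on that neighbourhood,*
$$-\varepsilon\,\partial_e^2\log\tilde n\le m+\eta+\frac1\tau+C_\eta\Big(s+\varepsilon\log\frac1\varepsilon\Big).$$

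*Proof.* Let $\varphi=-\varepsilon\log(\varepsilon^dn/C_1)\ge0$. It solves
$$\dot\varphi=\varepsilon\Delta\varphi-|\nabla\varphi|^2+V-u .$$
Put $\mathsf L=\partial_\tau-\varepsilon\Delta+2\nabla\varphi\cdot\nabla$ and $P=\partial_e^2\varphi$. Using $V\ge0$, and differentiating the equation twice, we get
$$\mathsf L\varphi\ge|\nabla\varphi|^2-\nu,\qquad \mathsf LP\le-2P^2+\partial_e^2V+\nu .$$

Choose $\theta\in(0,1)$ with $(2-\theta)(m+\eta)^2\ge2m^2+2\theta$. Since $\partial_e^2V(x_i)=2m^2$, there is a ball $B\Subset\Omega$ about $x_i$ on which $\partial_e^2V\le2m^2+\theta$. Let $\chi$ be the square of a smooth cut-off supported in $B$, with $0\le\chi\le1$ and $\chi=1$ near $x_i$. Then $|\nabla\chi|^2\le C\chi$. For a large constant $\Lambda$, put
$$\Psi(\tau)=m+\eta+\frac1\tau+(1+\Lambda)s,\qquad W=\chi P-\Lambda\varphi-\Psi .$$

We claim that $W\le0$. If not, $W$ has a positive maximum on some set $(0,\tau_1]\times B$, because $W\to-\infty$ as $\tau\to0$ and $W<0$ near $\partial B$. At the maximum point,
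$$\chi P>\Psi>m,\qquad \chi\nabla P=\Lambda\nabla\varphi-P\nabla\chi,\qquad \mathsf LW\ge0 .$$
In particular $1/\chi\le P/m$ there. If $2\varepsilon\Lambda\le m$, it follows that
$$\mathsf L(\chi P)=\chi\mathsf LP+P\,\mathsf L\chi-2\varepsilon\nabla\chi\cdot\nabla P\le\chi\mathsf LP+3P|\nabla\chi||\nabla\varphi|+C\varepsilon P .$$
Moreover,
$$3P|\nabla\chi||\nabla\varphi|-\Lambda|\nabla\varphi|^2\le\frac C\Lambda\chi P^2,\qquad P\le\frac{\chi P^2}m,\qquad \chi P^2\ge\Psi^2 .$$
Choosing $\Lambda$ large and then $\varepsilon$ small, we obtain
$$0\le\mathsf LW\le-(2-\theta)\Psi^2+2m^2+\theta+(1+\Lambda)\nu-\dot\Psi .$$
But
$$\dot\Psi=-\tau^{-2}+(1+\Lambda)(\nu-m_0s),\qquad(2-\theta)\Psi^2\ge2m^2+2\theta+\tau^{-2}+m_0(1+\Lambda)s .$$
So the right side is at most $-\theta$, a contradiction.

Thus $P\le\Psi+\Lambda\varphi$ where $\chi=1$. Direct differentiation gives $-\varepsilon\partial_e^2\log\tilde n\le(n/\tilde n)P$. Finally $(n/\tilde n)\varphi\le C\varepsilon\log(1/\varepsilon)$, because $\frac{z}{1+z}\log\frac1z$ is bounded above for $z>0$. ∎

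### 5.2 The Lyapunov functional

Near $x_i$, use orthonormal coordinates that diagonalise $M_i$. Put
$$n_i(y)=\varepsilon^{d/2}\,n(x_i+\sqrt\varepsilon\,y),$$
and define $\tilde n_i$ from $\tilde n$ in the same way. Let $\Gamma_i$ be the probability density proportional to $e^{-y\cdot M_iy/2}$. Set $R=(\log(1/\varepsilon))^{1/4}$, and write $\square_L=[-L,L]^d$.

Fix a smooth even function $\vartheta\ge0$, supported in $[-1,1]$, equal to $1$ near $0$ and nonincreasing on $[0,1]$. Let $\psi_i$ be the positive multiple of $\Gamma_i(y)\prod_j\vartheta(y_j/R)$ with $\int\psi_i^2=1$. Then $\psi_i^2\le C\Gamma_i$, and as $\varepsilon\to0$,
$$\int\big(|\nabla\psi_i|^2+|M_iy|^2\psi_i^2\big)\,dy\to\zeta_i .$$

Define
$$\log b_i=\int\psi_i^2\log\frac{n_i}{\Gamma_i}\,dy,\qquad D_a=\rho-|a|+\sum_i a_i\log\frac{a_i}{b_i}\quad(a\in\mathcal P_\zeta).$$
Integration by parts gives
$$\int\psi_i^2\,\frac{\Delta n_i}{n_i}=\int|\psi_i\nabla\log n_i-\nabla\psi_i|^2-\int|\nabla\psi_i|^2\ge-\int|\nabla\psi_i|^2 .$$
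Also $V(x_i+z)\sim|M_iz|^2$ as $z\to0$. Since $\psi_i$ is even, the linear Taylor term of $u$ at $x_i$ integrates to zero against $\psi_i^2$. Hence
$$\frac d{d\tau}\log b_i\ge\frac{u(x_i)}\varepsilon-\zeta_i-C\nu-o(1).$$
By (3), uniformly in $\tau$ and in $a\in\mathcal P_\zeta$,
$$\dot D_a\le-\frac{q+v}\varepsilon+\zeta^*+C\nu+o(1). \tag{16}$$

By Lemma 1(b), there are numbers $\nu_\varepsilon\to0$ such that $\nu\le\nu_\varepsilon$ whenever $q\le\sqrt\varepsilon$. So at all times $\nu\le\nu_\varepsilon+Cq/\sqrt\varepsilon$. Put $\lambda_\varepsilon=(\nu_\varepsilon+\sqrt\varepsilon)^{-1/2}$. Then $\lambda_\varepsilon\to\infty$ and
$$(C+\lambda_\varepsilon)\,\nu\le o(1)+\frac q{2\varepsilon}.$$
Define
$$\mathcal L=\min_{a\in\mathcal P_\zeta}D_a+\lambda_\varepsilon s,\qquad \Theta=\frac q{2\varepsilon}+\frac v\varepsilon+m_0\lambda_\varepsilon s-\zeta^* .$$
The function $\mathcal L$ is locally Lipschitz in $\tau$, and (16) gives
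$$\dot{\mathcal L}\le-\Theta+o(1)\qquad\text{for almost every }\tau. \tag{17}$$

### 5.3 Two compactness statements

Consider any sequence of solutions with $\varepsilon\to0$, evaluated at times $\tau\to\infty$. Put $F_i=\log(\tilde n_i/\Gamma_i)$. If $s\to0$ along the sequence, then Lemma 3 gives
$$\partial_{y_j}^2F_i\ge-o(1)\quad\text{on }\square_{2R},\qquad j=1,\dots,d. \tag{18}$$

**Claim A.** *If $\limsup\Theta\le0$, then $\limsup\mathcal L\le0$.*

*Proof.* The hypothesis gives $q+v=O(\varepsilon)$ and $s\to0$. We may pass to subsequences, so assume that $n\rightharpoonup\mu_a$ with $a\in\mathcal P$.

*First we identify the local profiles.* Fix $\eta>0$ and write $z=x-x_i$. Let $\chi$ be a smooth cut-off with values in $[0,1]$, equal to $1$ near $x_i$. Choose its support so small that it meets no other such support, that Lemma 3 applies on it, and that $|M_iz|^2\le(1+\eta)V$ on it. Integration by parts gives
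$$\begin{aligned}\frac1\varepsilon\int\chi\tilde n\,\big|\varepsilon\nabla\log\tilde n+M_iz\big|^2={}&\frac1\varepsilon\int\chi|M_iz|^2\tilde n+\int\chi\tilde n\,\big(-\varepsilon\Delta\log\tilde n-2\zeta_i\big)\\&+\int\big(\varepsilon\Delta\chi-2M_iz\cdot\nabla\chi\big)\tilde n .\end{aligned}$$
The last integral tends to $0$, since $\tilde n\rightharpoonup\mu_a$. By Lemma 3, the middle integral is at most $(d\eta-\zeta_i)a_i+o(1)$. The first terms on the right, summed over $i$, are at most $(1+\eta)v/\varepsilon+O(\varepsilon)$.

For each fixed $L$, the left side is eventually at least
$$I_i(L)=4\int_{|y|<L}\Gamma_i\,\Big|\nabla\sqrt{\tilde n_i/\Gamma_i}\Big|^2dy .$$
Sum over $i$, use $\limsup\Theta\le0$, and let $\eta\to0$. This gives
$$\limsup\Big(\sum_iI_i(L)+m_0\lambda_\varepsilon s\Big)+\zeta\cdot a-\zeta^*\le0 .$$
Hence $a\in\mathcal P_\zeta$, $\lambda_\varepsilon s\to0$, and $I_i(L)\to0$ for every $L$.

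By Poincaré's inequality, along a subsequence $\tilde n_i$ converges in $L^1_{\rm loc}$ to a multiple of $\Gamma_i$. By (4) and $v=O(\varepsilon)$, no mass escapes at this scale. So the limit is $a_i\Gamma_i$.

*Next we show that $b_i\to a_i$ when $a_i>0$.* By (18), $\Phi=F_i+|y|^2$ is convex in each variable separately on $\square_{2R}$. So $\Phi(y)$ is at most the mean of $\Phi$ over $y+\square_1$. Jensen's inequality and the mass bound then give
$$\Phi(y)\le C(1+|y|^2)\qquad\text{on }\square_{2R-1}.$$

Since $\tilde n_i\to a_i\Gamma_i$, there is a point $y^0\in\square_1$ with $\Phi(y^0)\ge-C$. Each $y\in\square_R$ is a vertex of a coordinate box centred at $y^0$. By separate convexity, $\Phi(y^0)$ is at most the mean of $\Phi$ over the $2^d$ vertices of this box. The upper bound at the other vertices gives a lower bound at $y$. Consequently
$$|F_i(y)|\le C(1+|y|^2)\qquad\text{on }\square_R .$$

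In particular, on $\square_R$ we have $\tilde n_i\ge e^{-CR^2}\gg\varepsilon^{2+d/2}=\tilde n_i-n_i$. So $n_i/\tilde n_i\to1$ uniformly there. Since $F_i\to\log a_i$ locally in measure and $\psi_i^2\le C\Gamma_i$, dominated convergence gives $b_i\to a_i$.

As $\rho\to|a|$, we conclude that $\mathcal L\le D_a+\lambda_\varepsilon s\to0$. ∎

**Claim B.** *If $\limsup\mathcal L\le0$, then $\operatorname{dist}(n,\mathcal P_\zeta)\to0$.*

*Proof.* Jensen's inequality gives $b_i\le\int\psi_i^2n_i/\Gamma_i\le C$. So $D_a\ge-C$ for all $a\in\mathcal P_\zeta$. Hence $\lambda_\varepsilon s$ is bounded, $s\to0$, and (18) holds.

Let $\pi_i$ be the normalised restriction of $\Gamma_i$ to $\square_R$. Both $\psi_i^2$ and $\pi_i$ are products of even one-dimensional probability densities. In each coordinate, the ratio of the first to the second is nonincreasing in $|y_j|$. The even part of a convex function of $y_j$ is nondecreasing in $|y_j|$. Chebyshev's integral inequality, applied one coordinate at a time, therefore gives
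$$\int g\,\psi_i^2\le\int g\,\pi_i$$
for every smooth $g$ that is convex in each variable separately on $\square_R$.

By (18), we may apply this to $g=F_i+o(1)|y|^2$. With $B_i=\int_{\square_R}\tilde n_i$, Jensen's inequality gives
$$\log b_i\le\int F_i\,\psi_i^2\le\int F_i\,\pi_i+o(1)\le\log B_i+o(1).$$
Let $a\in\mathcal P_\zeta$ minimise $D_a$. By (11),
$$\mathcal L\ge\Big(\rho-\sum_iB_i\Big)+\sum_i\big(\sqrt{B_i}-\sqrt{a_i}\big)^2-o(1).$$
Up to $o(1)$, the first bracket is the mass of $n$ outside the cubes $x_i+\sqrt\varepsilon\,\square_R$. That mass therefore tends to zero, and $B_i-a_i\to0$. The cubes shrink to the peaks, so the claim follows. ∎

### 5.4 Conclusion

Fix $\delta>0$. By Claim B, there is $\delta'>0$ such that, for all small $\varepsilon$, all large $\tau$ and all solutions,
$$\mathcal L\le\delta'\quad\Longrightarrow\quad\operatorname{dist}(n,\mathcal P_\zeta)\le\delta .$$
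By Claim A, there is $\eta>0$ such that, again for all small $\varepsilon$, all large $\tau$ and all solutions,
$$\mathcal L\ge\delta'\quad\Longrightarrow\quad\Theta\ge\eta .$$
For small $\varepsilon$ and large $\tau$, (17) then gives $\dot{\mathcal L}\le-\eta/2$ almost everywhere on $\{\mathcal L\ge\delta'\}$. So $\mathcal L$ enters $(-\infty,\delta']$ in finite time and stays there. This proves Theorem 3. ∎
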